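\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\Box$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}

\begin{document}
\title{A Short Proof of the Vid\=unas--Kitaev Formulas\\
for the Quadratic Transformation of Painlev\'e VI}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vid\=unas and Kitaev found closed formulas that turn Painlev\'e VI solutions
with local monodromy differences $(a,a,b,b)$ into solutions with differences
$(1/2,1/2,a,b)$. We give a short elementary proof of these formulas, for all
parameters and all solutions for which they are defined. Suitably normalized,
the two Painlev\'e equations are instances of one first order system, and a
change of unknowns that does not involve the independent variable links the two
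instances. The proof uses neither Okamoto's symmetry, nor contiguous relations,
nor isomonodromy, nor any previously known quadratic transformation.
\vspace{12pt}\\
{\bf 2020 Mathematics Subject Classification}: 34M55, 33E17.\\
{\bf Key words}: Painlev\'e VI, quadratic transformation, Hamiltonian system.
\end{abstract}

\section{Introduction}

We write $P_{VI}(\theta_0,\theta_1,\theta_t,\theta_\infty;t)$ for the sixth
Painlev\'e equation
\begin{align}
y''={}&\frac12\left(\frac1y+\frac1{y-1}+\frac1{y-t}\right)y'^{\,2}
-\left(\frac1t+\frac1{t-1}+\frac1{y-t}\right)y' \nonumber\\
&+\frac{y(y-1)(y-t)}{2t^2(t-1)^2}
\left((\theta_\infty-1)^2-\frac{\theta_0^2\,t}{y^2}
+\frac{\theta_1^2\,(t-1)}{(y-1)^2}
+\frac{(1-\theta_t^2)\,t(t-1)}{(y-t)^2}\right), \label{P6}
\end{align}
where the prime stands for $d/dt$. The four complex constants $\theta_j$ are
called the local monodromy differences.

Kitaev \cite{K90,K91} discovered an algebraic correspondence between the
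solutions for
\begin{equation}\label{kitaev}
(a,a,b,b)\qquad\text{and}\qquad\left(\tfrac12,\tfrac12,a,b\right).
\end{equation}
In \cite{K91} it is constructed by pulling back an isomonodromic Fuchsian system
along a double cover and removing two apparent singularities. Manin \cite{M} and
Ramani, Grammaticos and Tamizhmani \cite{RGT} later found quadratic
transformations that involve no derivatives. In the normalization of \cite{VK}
they act as
\begin{equation}\label{manin}
(0,A,B,1)\mapsto\left(\tfrac A2,\tfrac B2,\tfrac B2,\tfrac A2+1\right).
\end{equation}
Tsuda, Okamoto and Sakai \cite{TOS} placed (\ref{manin}) in a general theory of
folding transformations, and Boalch \cite{B} used it to construct icosahedral
solutions.

Closed formulas for (\ref{kitaev}) itself are due to Vid\=unas and Kitaev
\cite{VK}. Their proof has four ingredients:
\begin{enumerate}
\item[\it (i)] Okamoto's birational symmetry \cite{O} of equation (\ref{P6});
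\item[\it (ii)] transformation (\ref{manin}), applied to two auxiliary solutions;
\item[\it (iii)] a lemma saying that the two images are again related by
Okamoto's symmetry;
\item[\it (iv)] two contiguous relations.
\end{enumerate}
Each ingredient rests on a separate computation. The later paper \cite{MV} quotes
the explicit formula from \cite{VK}, and the recent account \cite{DC} works with
a version of (\ref{manin}). We know of no shorter derivation in the literature.

The proof given here needs none of {\it (i)--(iv)}. It starts from the remark
that the two tuples in (\ref{kitaev}) can be normalized as
\[
(a,\,b-1,\,b,\,a+1)\qquad\text{and}\qquad
\left(a,\,-\tfrac12,\,\tfrac12,\,b\right),
\]
and that both of these satisfy $\theta_t=\theta_1+1$. Under this condition
(\ref{P6}) is equivalent to a very simple first order system
(Lemma \ref{lem:system}). We lift the system for the first tuple to a quadric
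surface. In other coordinates on the same quadric it becomes the system for the
second tuple (Lemma \ref{lem:core}). The formulas of \cite{VK} are exactly this
change of coordinates.

The tools have well-known sources. Lemma \ref{lem:system}, which we prove in
full, is a special case of the Hamiltonian form of (\ref{P6}) due to Malmquist
\cite{Mal} and Okamoto \cite{O}. Painlev\'e VI appears as a quadratic flow on a
quadric in Dubrovin's time-dependent Euler top \cite{D} and in the gyrostat of
Levin, Olshanetsky and Zotov \cite{LOZ}. Kitaev's first derivation \cite{K90}
also went through a system with quadratic nonlinearity, a reduction of the
three-wave equations. The Hamiltonian view of quadratic transformations is that
of \cite{TOS}. What we believe to be new is the direct passage between the two
systems in Lemma \ref{lem:core}.

\section{The results of Vid\=unas and Kitaev}

All functions below are meromorphic on a disc, small enough that the square roots
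in use are single-valued. A solution of (\ref{P6}) is not identically $0$, $1$ or
$t$. The statements involve the operator
\begin{equation}\label{K}
K_{[\nu_0,\nu_1,\nu_t,\nu_\infty;\,t]}\,y
=y+\frac{\nu_0+\nu_1+\nu_t+\nu_\infty}{Z},
\end{equation}
where
\begin{equation}\label{Z}
Z=\frac{t(t-1)\,y'}{y(y-1)(y-t)}-\frac{\nu_0}{y}-\frac{\nu_1}{y-1}
-\frac{1+\nu_t}{y-t}.
\end{equation}
This is the operator of \cite{VK}, with the three terms containing $y'$ added up.
It represents Okamoto's symmetry, but for us it is only an abbreviation.

The next two statements are Theorems 2.3 and 2.4 of \cite{VK}.

\begin{theorem}\label{th:one}
Let $y$ solve $P_{VI}(a,b-1,b,a+1;t)$. Choose $\tau$ and $\eta$ with
\[
\tau^2=t,\qquad \eta^2=K_{[-a,\,b-1,\,-b,\,1-a;\,t]}\,y,
\]
and put $T=(\tau+1)^2/(\tau-1)^2$. Then
$P_{VI}\left(a,\frac12,\frac12,b;T\right)$ is solved by
\begin{equation}\label{Y0}
Y_0=\frac{a(\tau+1)(\eta+1)(y+\eta)}
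{(\tau-1)\big(a\eta(y-1)-(b-1)(y-\eta^2)\big)}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th:two}
Let $g$ solve $P_{VI}(a,a,b,b;t_2)$, and let
$g_1=K_{[-a,-a,-b,\,b;\,t_2]}\,g$. Choose $r$ and $s$ with
\[
r^2=t_2^2-t_2,\qquad s^2=g_1^2-g_1,
\]
and put $T_2=\frac12+(t_2-\frac12)/(2r)$. Then
$P_{VI}\left(\frac12,\frac12,a,b;T_2\right)$ is solved by
\begin{equation}\label{G0}
G_0=\frac12+\frac{t_2-g_1+s}{2r}
+\frac{(a-b+1)(g-g_1)\left(g_1-\frac12-s\right)}
{2r\big(as-(b-1)(g-g_1)\big)}.
\end{equation}
\end{theorem}

As in \cite{VK}, it is understood that the formulas are defined: neither $Z$ nor
the denominators in (\ref{Y0}), (\ref{G0}) vanish identically. We assume nothing
else. Note that this forces $a\ne0$. Indeed, $a=0$ gives $\eta^2=y$ and $g_1=g$,
and then those denominators are zero.

\section{Preliminaries}

The following form of Painlev\'e VI will be used at both ends of the
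transformation.

\begin{lemma}\label{lem:system}
Let $\lambda,\mu,\nu\in\CC$ and $y\not\equiv0,1,t$. Define $q$ by
\begin{equation}\label{sys1}
t(t-1)\,y'=(y-1)(y-t)\,q-\nu\,(t-1)\,y.
\end{equation}
Then $y$ solves $P_{VI}(\lambda,\nu,\nu+1,\mu+1;t)$ if and only if
\begin{equation}\label{sys2}
2t(t-1)\,q'=(\mu^2-q^2)\,y-(\lambda^2-q^2)\,\frac ty.
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
w=y'+\frac{\nu y}t,\quad S=\frac1{y-1}+\frac1{y-t},\quad
R=\frac1{t-1}+\frac1{y-t},\quad F=\frac{y(y-1)(y-t)}{2t^2(t-1)^2}.
\]
Then
\[
q=\frac{t(t-1)\,w}{(y-1)(y-t)},\qquad
\frac{y^2-t}{y(y-1)(y-t)}=S-\frac1y,
\]
so that (\ref{sys2}), multiplied by $F/y$, reads
\[
y''+\frac{1+\nu}t\,y'+(R-Sy')\,w
=F\left(\mu^2-\frac{\lambda^2t}{y^2}\right)
-\frac{w^2}2\left(S-\frac1y\right).
\]
Collecting the powers of $y'$, we get
\[
y''=\frac12\left(S+\frac1y\right)y'^{\,2}-\left(\frac1t+R\right)y'
+F\left(\mu^2-\frac{\lambda^2t}{y^2}\right)
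-\nu\,\frac{yR}t-\nu^2\,\frac{y^2}{2t^2}\left(S-\frac1y\right).
\]
This is (\ref{P6}) with the stated parameters, because
\[
\frac{yR}t=F\,\frac{2t(t-1)}{(y-t)^2},\qquad
\frac{y^2}{2t^2}\left(S-\frac1y\right)
=F\left(\frac{t(t-1)}{(y-t)^2}-\frac{t-1}{(y-1)^2}\right),
\]
and $-2\nu-\nu^2=1-(\nu+1)^2$.
\end{proof}

For Theorem \ref{th:two} only, we also need two of the classical
fractional-linear symmetries \cite{O}. If $y$ solves
$P_{VI}(\theta_0,\theta_1,\theta_t,\theta_\infty;t)$, then
\begin{align}
\frac y{y-1}\quad&\text{solves}\quad
P_{VI}\Big(\theta_0,\theta_\infty-1,\theta_t,\theta_1+1;\frac t{t-1}\Big),
\label{fl1}\\
\frac{t-y}{t-1}\quad&\text{solves}\quad
P_{VI}\Big(\theta_t,\theta_1,\theta_0,\theta_\infty;\frac t{t-1}\Big).
\label{fl2}
\end{align}

\section{Proof of the two theorems}

From now on $a\neq0$, and
\[
c=b-1,\qquad \tau^2=t,\qquad \sigma=\frac{\tau+1}{\tau-1},\qquad T=\sigma^2,
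\qquad k=\frac{t+1}{t-1}=\frac12\left(\sigma+\frac1\sigma\right).
\]
Both theorems are restatements of the next lemma.

\begin{lemma}\label{lem:core}
Let $y$ solve $P_{VI}(a,b-1,b,a+1;t)$, and define $q$ by $(\ref{sys1})$ with
$\nu=c$. Choose $\rho$ with $4y\rho^2=q^2-a^2$, and put
\[
m=\rho\,(y-1),\qquad n=\rho\,(y+1),\qquad X=\frac{n+q}{m-c},
\]
assuming that $m\not\equiv c$. Then $Y=\sigma X$ solves
$P_{VI}\left(a,\frac12,\frac12,b;T\right)$.
\end{lemma}

\begin{proof}
Since $n^2-m^2=4y\rho^2$, the point $(m,n,q)$ moves on the quadric
\begin{equation}\label{quadric}
(n+q)(n-q)=m^2-a^2.
\end{equation}
We first compute its velocity. Let a dot denote $2t\,d/dt=\tau\,d/d\tau$. We have
$2/(t-1)=k-1$ and $2t/(t-1)=k+1$, so Lemma \ref{lem:system} with $\lambda=\mu=a$,
$\nu=c$ gives
\begin{equation}\label{yq}
\dot y=q\big((k-1)y^2-2ky+k+1\big)-2cy,\qquad
\dot q=2\rho^2\big(k+1-(k-1)y^2\big).
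\end{equation}
Differentiation of $4y\rho^2=q^2-a^2$ gives
$4y\rho\dot\rho=q\dot q-2\rho^2\dot y$. Therefore
\[
\dot\rho=q\,(\rho y-km)+c\rho,\qquad
\dot\rho\,y+\rho\,\dot y=q\,(\rho-km)-c\rho y;
\]
these equations hold trivially if $\rho\equiv0$. Their difference and sum,
together with the second equation in (\ref{yq}), are
\begin{equation}\label{top}
\dot m=-qm-cn,\qquad \dot n=qn-2kqm-cm,\qquad \dot q=m^2+n^2-2kmn.
\end{equation}

Now we pass to the coordinates $X,m$. By (\ref{top}),
\[
\frac{\dot n+\dot q}{m-c}=(n-2km)X+m,\qquad \frac{\dot m}{m-c}=n-mX,
\]
and the quotient rule gives
\begin{equation}\label{Xdot}
\dot X=m\,(X^2-2kX+1)=m\,(X-\sigma)(X-\sigma^{-1}).
\end{equation}
As $\sigma$ is not constant, this shows that $X\not\equiv\sigma^{\pm1}$. Also
$X\not\equiv0$, for otherwise (\ref{Xdot}) would give $m\equiv0$, and then
(\ref{quadric}) would give $a=0$. Thus $Y\not\equiv0,1,T$. Next, by (\ref{top})
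and (\ref{quadric}),
\begin{equation}\label{mdot}
2\dot m=(n-q)(m-c)-(n+q)(m+c)=\frac{m^2-a^2}X-(m^2-c^2)X.
\end{equation}

Finally, $\dot\sigma=-(T-1)/2$, so $T(T-1)\,d/dT$ is $-\sigma$ times the dot. In
terms of $Y=\sigma X$ and $Q=-m$, equations (\ref{Xdot}) and (\ref{mdot}) become
\begin{align*}
T(T-1)\,\frac{dY}{dT}&=(Y-1)(Y-T)\,Q+\frac12\,(T-1)\,Y,\\
2T(T-1)\,\frac{dQ}{dT}&=(c^2-Q^2)\,Y-(a^2-Q^2)\,\frac TY.
\end{align*}
This is system (\ref{sys1})--(\ref{sys2}) with $\lambda=a$, $\mu=c$,
$\nu=-\frac12$. By Lemma \ref{lem:system}, $Y$ solves
$P_{VI}\left(a,-\frac12,\frac12,b;T\right)$, and the sign of $\theta_1$ does not
affect (\ref{P6}).
\end{proof}

It remains to write $X$ in the notation of the two theorems.

\bigskip
\noindent{\bf Proof of Theorem \ref{th:one}.}
For the operator that defines $\eta^2$, formulas (\ref{Z}) and (\ref{sys1}) give
$Z=(q+a)/y$. Hence $y-\eta^2=2ay/(q+a)$, that is,
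\[
q=\frac{a\,(y+\eta^2)}{y-\eta^2},\qquad\text{and we may take}\qquad
\rho=\frac{a\eta}{y-\eta^2}.
\]
Then
\[
n+q=\frac{a(\eta+1)(y+\eta)}{y-\eta^2},\qquad
m-c=\frac{a\eta(y-1)-c\,(y-\eta^2)}{y-\eta^2}\not\equiv0.
\]
So the solution $\sigma X$ of Lemma \ref{lem:core} is the function (\ref{Y0}).
\hfill$\Box$

\bigskip
\noindent{\bf Proof of Theorem \ref{th:two}.}
Put $y=g/(g-1)$, $t=t_2/(t_2-1)$, $\tau=r/(t_2-1)$ and $h=g-g_1$. By (\ref{fl1}),
$y$ solves $P_{VI}(a,b-1,b,a+1;t)$. We have
\[
\frac{t_2(t_2-1)}{g(g-1)}\,\frac{dg}{dt_2}=\frac{ty'}y,\qquad
g-t_2=\frac{t-y}{(y-1)(t-1)},\qquad g(g-1)=\frac y{(y-1)^2}.
\]
For the operator that defines $g_1$, formulas (\ref{K}), (\ref{Z}) and
(\ref{sys1}) therefore give
\[
\frac{2a}h=Z=\frac ag+\frac a{g-1}+\frac{ty'/y+c}{g-t_2}
=\frac{a(2g-1)-q}{g(g-1)}.
\]
Thus $q=a(g+g_1-2gg_1)/h$ and $q^2-a^2=4a^2g(g-1)s^2/h^2$, and we may take
$\rho=as(g-1)/h$. Then $m=as/h\not\equiv c$ and $n=(2g-1)m$. Using
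$s^2=g_1^2-g_1$, we obtain $n+q=a(2g_1-1-2s)(s-h)/h$, so that
\[
X=(2g_1-1-2s)\left(1-\frac{(a-c)\,h}{as-ch}\right).
\]
Since $r=\tau/(t-1)$, we have $T/(T-1)=T_2$ and $\sigma/(T-1)=1/(4r)$. By
Lemma \ref{lem:core} and (\ref{fl2}), the function
\[
\frac{T-\sigma X}{T-1}=T_2-\frac X{4r}
\]
solves $P_{VI}\left(\frac12,\frac12,a,b;T_2\right)$. With the above value of $X$,
it is the function (\ref{G0}).
\hfill$\Box$

\section{A Hamiltonian reading of the proof}

The following remark is not needed above, but it explains why the computation is
short. On the quadric (\ref{quadric}) consider the function $H=km^2-mn-cq$. In
the local coordinates $(y,q)$ and $(X,m)$ it equals, respectively,
\[
\frac{(q^2-a^2)(y-1)(y-t)}{2(t-1)\,y}-cq
\qquad\text{and}\qquad
km^2-\frac{(m^2-c^2)X}2-\frac{m^2-a^2}{2X}.
\]
Systems (\ref{yq}) and (\ref{Xdot})--(\ref{mdot}) are then
\[
\dot y=2y\,\frac{\partial H}{\partial q},\quad
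\dot q=-2y\,\frac{\partial H}{\partial y}
\qquad\text{and}\qquad
\dot X=-X\,\frac{\partial H}{\partial m},\quad
\dot m=X\,\frac{\partial H}{\partial X}.
\]
So the two sides of Kitaev's transformation are one Hamiltonian flow, written in
two charts. The coordinates $(X,m)$ are birational on the quadric, whereas
$(y,q)$ do not distinguish $(m,n,q)$ from $(-m,-n,q)$. This accounts for the
square roots $\eta$ and $s$ in the formulas.

\begin{thebibliography}{99}

\bibitem{B} P.~Boalch, Higher genus icosahedral Painlev\'e curves,
{\em Funkcial. Ekvac.} {\bf 50} (2007), 19--32; arXiv:math/0506407.

\bibitem{DC} I.~Dornic and R.~Conte, Geometry of the Ising persistence problem
and the universal Bonnet--Manin Painlev\'e VI distribution, arXiv:2603.28632
(2026).

\bibitem{D} B.~Dubrovin, Geometry of 2D topological field theories, in
{\em Integrable Systems and Quantum Groups}, Lecture Notes in Math. {\bf 1620},
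Springer, 120--348; arXiv:hep-th/9407018.

\bibitem{K90} A.~V.~Kitaev, On similarity reductions of the three-wave resonant
system to the Painlev\'e equations, {\em J. Phys. A} {\bf 23} (1990), 3543--3553.

\bibitem{K91} A.~V.~Kitaev, Quadratic transformations for the sixth Painlev\'e
equation, {\em Lett. Math. Phys.} {\bf 21} (1991), 105--111.

\bibitem{LOZ} A.~Levin, M.~Olshanetsky and A.~Zotov, Painlev\'e VI, rigid tops
and reflection equation, {\em Comm. Math. Phys.} {\bf 268} (2006), 67--103;
arXiv:math/0508058.

\bibitem{Mal} J.~Malmquist, Sur les \'equations diff\'erentielles du second ordre
dont l'int\'egrale g\'en\'erale a ses points critiques fixes,
{\em Ark. Mat. Astr. Fys.} {\bf 17} (1922--23), 1--89.

\bibitem{M} Yu.~I.~Manin, Sixth Painlev\'e equation, universal elliptic curve,
and mirror of $\mathbb P^2$, {\em Amer. Math. Soc. Transl. Ser. 2} {\bf 186}
(1998), 131--151.

\bibitem{MV} M.~Mazzocco and R.~Vid\=unas, Cubic and quartic transformations of
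the sixth Painlev\'e equation in terms of Riemann--Hilbert correspondence,
{\em Stud. Appl. Math.} {\bf 130} (2013), 17--48; arXiv:1011.6036.

\bibitem{O} K.~Okamoto, Studies on the Painlev\'e equations I. Sixth Painlev\'e
equation $P_{VI}$, {\em Ann. Mat. Pura Appl.} (4) {\bf 146} (1987), 337--381.

\bibitem{RGT} A.~Ramani, B.~Grammaticos and T.~Tamizhmani, Quadratic relations in
continuous and discrete Painlev\'e equations, {\em J. Phys. A} {\bf 33} (2000),
3033--3044.

\bibitem{TOS} T.~Tsuda, K.~Okamoto and H.~Sakai, Folding transformations of the
Painlev\'e equations, {\em Math. Ann.} {\bf 331} (2005), 713--738.

\bibitem{VK} R.~Vid\=unas and A.~V.~Kitaev, Quadratic transformations of the
sixth Painlev\'e equation with application to algebraic solutions,
{\em Math. Nachr.} {\bf 280} (2007), 1834--1855; arXiv:math/0511149.

\end{thebibliography}
\end{document}
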